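\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newcommand{\sg}{\textnormal{sg}}
\newcommand{\ch}{\textnormal{ch}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tq}{\tilde q}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\numberwithin{example}{section}

\title[Finite versions of a duality]{Finite versions of the duality between\\ partial theta functions and Appell--Lerch sums}
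\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mortenson proved the duals under $q\to q^{-1}$ of nine mock theta functions of orders five, seven and ten, and asked for finite versions that would prove a mock theta identity and its dual at once. We give such finite versions for a whole class of Bailey pairs. One identity between finite sums tends to a partial theta identity for $|q|>1$, and to an Appell--Lerch expansion with an explicit theta remainder for $|q|<1$. The expansion is the one predicted by the duality heuristic plus a correction term. We place the nine functions in an infinite family built from the Andrews--Baxter--Forrester polynomials, and we determine exactly when the correction is absent. The correction accounts for the mismatch of multiplicities that Mortenson observed in order five. We also give finite versions of six mixed partial theta identities from the Lost Notebook.
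\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Notation}

We write $q=e^{2\pi i\tau}$ with $\tau$ non-real, $q^z:=e^{2\pi i\tau z}$ and $\tq:=q^{-1}$. Thus both $|q|<1$ and $|q|>1$ are allowed. Put
\[
(x)_n=(x;q)_n:=\prod_{i=0}^{n-1}(1-xq^i),\qquad (x,y)_n:=(x)_n(y)_n,\qquad \qb{n}{k}:=\frac{(q)_n}{(q)_k(q)_{n-k}},
\]
with $1/(q)_n:=0$ for $n<0$. For $|q|<1$ we use $J_M:=(q^M;q^M)_\infty$ and, as in \cite{HM},
\[
j(x;q):=(x,q/x)_\infty(q)_\infty=\sum_{n}(-x)^nq^{\binom n2},\qquad
m(x,q,z):=\frac{-z}{j(z;q)}\sum_{s}\frac{(-z)^sq^{\binom{s+1}2}}{1-q^sxz}.
\]
Sums without limits run over $\Z$. For $k<0$ we read $\sum_{r=0}^{k-1}$ as $-\sum_{r=k}^{-1}$. We set $\sg(r):=1$ for $r\ge0$, $\sg(r):=-1$ for $r<0$, and $\sg(r,s):=(\sg(r)+\sg(s))/2$.

A \emph{monomial} is a root of unity times a rational power of $q$. A \emph{theta function} is a finite $\mathbb C$-linear combination of products $q^\nu\prod_i j(x_i;q^{M_i})^{\pm1}$, where the $x_i$ are monomials and $\nu$ and $M_i>0$ are rational. The product may be empty. We write $F\sim G$ if $F-G$ is a theta function. In $m(x,q^M,*)$, the star is any monomial that avoids the poles.

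\section{Introduction}

Ramanujan defined his mock theta functions by Eulerian forms, that is, by $q$-hypergeometric series. Those of orders five, seven and ten were expressed in terms of Appell--Lerch sums much later, by Hickerson \cite{H1,H2} and Choi \cite{Ch}; see also \cite{HM}. Several of the Eulerian forms converge for $|q|>1$ as well, and there they are sums of partial theta functions.

Mortenson \cite{M} proposed that the two kinds of identity are dual, and that one passes between them by the heuristic of \cite{HM},
\begin{equation}\label{eq:heur}
\sum_{r\ge0}(-x)^rq^{-\binom{r+1}2}\quad\longleftrightarrow\quad m(x,q,*).
\end{equation}
The series converges only for $|q|>1$, and the Appell--Lerch sum is defined only for $|q|<1$. In \cite[Theorems 3.1--3.3]{M} he proved the duals of the fifth order functions $\chi_0$ and $\chi_1$, of the three seventh order functions, and of the four tenth order functions. These proofs are independent of the proofs inside the unit disc. In Andrews's duality for the hard hexagon model \cite{A}, by contrast, both identities are limits of one polynomial identity of Schur. Mortenson therefore ended his paper by asking for finite versions of the mock theta functions from which both identities follow. He also noted that (\ref{eq:heur}) gives the wrong multiplicities for $\chi_0$ and $\chi_1$.

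We show that the partial sums of the Eulerian forms are such finite versions. Each is exactly a weighted mean of the partial sums of the dual series. For a sequence $(c_r)_{r\in\Z}$ define
\begin{equation}\label{eq:R}
\cR_N[c_r]:=\frac1{(q^{N+1})_N}\sum_{k=1}^N(-1)^kq^{k(3k-1)/2}(1+q^k)\qb{2N}{N-k}\sum_{r=-k}^{k-1}\sg(r)c_r .
\end{equation}
The weights are the terms of Rogers's finite form of the pentagonal number theorem. For $|q|>1$ they concentrate at $k=N$, so that $\cR_N$ tends to the ordinary sum. For $|q|<1$ they tend to the terms of a theta series, and they give a value to a divergent series.

\begin{example}
For the tenth order function $\psi(q)$ we will prove
\begin{align*}
\sum_{n=0}^{N-1}\frac{q^{\binom{n+2}2}}{(q;q^2)_{n+1}}
=\frac1{(q^{N+1})_N}\sum_{k=1}^N&(-1)^kq^{k(3k-1)/2}(1+q^k)\qb{2N}{N-k}\\
&\cdot\sum_{-k\le 2i<k}\sg(i)(-1)^{i+1}q^{-5i^2-2i}.
\end{align*}
Let $N\to\infty$. For $|q|>1$ this becomes Mortenson's dual of $\psi(q)$. For $|q|<1$ it gives $\psi(q)\sim-2m(q^3,q^{10},*)$, as (\ref{eq:heur}) predicts.
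\end{example}

\begin{example}\label{ex:chi}
Applied to the dual of $\chi_1(q)$, the heuristic predicts that $\chi_1(q)\sim 2H$, where
\[
H=-q^{-1}m(q^4,q^{15},*)-q^{-2}m(q,q^{15},*).
\]
In fact $\chi_1(q)\sim3H$. The limit of $\cR_N$ for $|q|<1$ always consists of the predicted term and a correction term, and here the correction is one more copy of $H$.
\end{example}

Section \ref{sec:prelim} contains the basic finite identity and the tools for taking limits. The main results are in Section \ref{sec:mock}. Theorem \ref{thm:main} evaluates both limits for a general class of Bailey pairs, and so replaces the heuristic by a formula. Theorem \ref{thm:family} applies it to the polynomials of Andrews, Baxter and Forrester. This gives an infinite family of dual pairs, indexed by coprime $p<p'$ and three further integers, in which orders five, seven and ten correspond to $(p,p')=(2,3)$, $(1,3)$ and $(1,4)$. Theorem \ref{thm:iff} lists all members of the family for which (\ref{eq:heur}) is right. Theorem \ref{thm:classical} writes out the finite versions of the nine functions. In Section \ref{sec:mixed} a second system of weights handles the six Lost Notebook entries studied in \cite[Section 4]{M}, including their mixed terms.

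Some of the limits are known separately. The limit of our Lemma \ref{lem:finite} for $|q|>1$ is the case $a=q$ of \cite[Lemma 2.1]{M}. Its limit for $|q|<1$ is a conjugate Bailey pair of Lovejoy \cite{L} and Garvan \cite{G2}, from which Garvan obtained the Hecke-type sums for orders five and seven. The limits in Section \ref{sec:mixed} are close to results of Warnaar \cite{W} and Garvan \cite{G1}. Our evaluation of Hecke-type sums is a variant of a theorem of Mortenson and Zwegers \cite{MZ}. Pentagonal weights have also been used to define duals of false theta functions in quantum topology \cite{CFS,P,J}. To our knowledge the finite identities, the family of dual pairs and the classification are new.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bailey pairs}
For any sequence $(\alpha_r)_{r\in\Z}$ put
\begin{equation}\label{eq:P}
P_n:=\sum_r\qb{2n+1}{n-r}\alpha_r .
\end{equation}
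Then $(\alpha_n+\alpha_{-n-1},\,P_n/(q^2)_{2n})$ is a Bailey pair relative to $(q,q)$, and all such pairs arise in this way.

\begin{lemma}\label{lem:finite}
Let $c_r:=(-1)^{r+1}q^{-3\binom{r+1}2}\alpha_r$. For all $N\ge0$,
\begin{equation}\label{eq:finite}
\sum_{n=0}^{N-1}\frac{q^{n+1}P_n}{(q^{n+1})_{n+1}}=\cR_N[c_r].
\end{equation}
\end{lemma}

\begin{proof}
We use a Wilf--Zeilberger pair. Let $T_k:=\sum_{r=-k}^{k-1}\sg(r)c_r$ and
\[
u_{n,k}:=\frac{(-1)^kq^{k(3k-1)/2}(1+q^k)(q)_n}{(q)_{n-k}(q)_{n+k}},\qquad
G_{n,r}:=\frac{(-1)^{r+1}q^{n+1+3\binom{r+1}2}(q)_n}{(q)_{n-r}(q)_{n+r+1}},
\]
so that $\cR_n[c_r]=\sum_{k\ge1}u_{n,k}T_k$. We claim that
\[
u_{n+1,k}-u_{n,k}=G_{n,k-1}-G_{n,k}\qquad(k\ge1).
\]
Both sides vanish for $k>n+1$. Otherwise put $V=q^{n+1}$ and $K=q^k$, and divide by $(-1)^kq^{3\binom k2}(q)_n/((q)_{n+1-k}(q)_{n+1+k})$. The claim becomes
\[
K(1+K)\big(1-V-(1-V/K)(1-VK)\big)=V\big(1-VK+K^3(1-V/K)\big),
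\]
which is true. Since $T_0=0$, summation by parts gives
\[
\cR_{n+1}[c_r]-\cR_n[c_r]=\sum_{r\ge0}G_{n,r}(c_r-c_{-r-1})
=\frac{q^{n+1}(q)_n}{(q)_{2n+1}}\sum_{r\ge0}\qb{2n+1}{n-r}(\alpha_r+\alpha_{-r-1}).
\]
This is the $n$th term on the left of (\ref{eq:finite}).
\end{proof}

\begin{lemma}\label{lem:limits}
If $|q|>1$ and $\sum_r|c_r|<\infty$, then $\cR_N[c_r]\to\sum_r\sg(r)c_r$. If $|q|<1$, then
\begin{equation}\label{eq:hecke}
\cR_N[c_r]\to\frac1{J_1}\sum_k(-1)^kq^{k(3k-1)/2}(1+q^k)\sum_{r=0}^{k-1}c_r,
\end{equation}
provided the double sum converges absolutely.
\end{lemma}

\begin{proof}
We have
\[
u_{N,k}=(-1)^{N-k}\tq^{\binom{N+1}2-\binom{k+1}2}\frac{(1+\tq^k)(\tq;\tq)_N}{(\tq;\tq)_{N-k}(\tq;\tq)_{N+k}}.
\]
So for $|q|>1$ we get $u_{N,N}\to1$, and $u_{N,k}=O(|q|^{-N})$ uniformly in $k<N$. This proves the first statement. For $|q|<1$, the quotient $(q)_N/((q)_{N-k}(q)_{N+k})$ is bounded and tends to $1/J_1$, so dominated convergence applies. The limiting weight is even in $k$, and $T_k=\sum_{r=0}^{k-1}c_r+\sum_{r=0}^{-k-1}c_r$. This gives (\ref{eq:hecke}).
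\end{proof}

\subsection{Appell--Lerch sums and the heuristic}
We need the following facts from \cite[Section 3]{HM}. Here $x,z,z'$ are monomials that avoid the poles, and $n\ge1$:
\begin{gather}
m(qx,q,z)=1-xm(x,q,z),\qquad m(x,q,z)=x^{-1}m(x^{-1},q,z^{-1}),\label{eq:mfun}\\
m(x,q,z)\sim\sum_{r=0}^{n-1}(-x)^rq^{-\binom{r+1}2}m\big(-q^{\binom n2-nr}(-x)^n,q^{n^2},z'\big).\label{eq:msplit}
\end{gather}
They allow us to treat (\ref{eq:heur}) as a well-defined operation.

\begin{definition}
Let $c_r$ be a finite sum of terms $\xi(r)q^{-\lambda r^2+\nu r}$, where $\lambda>0$ and $\nu$ are rational and $\xi$ is periodic with theta functions as values. Splitting $r$ into residue classes writes the divergent series $\sum_{r\ge0}c_r$ as a finite sum of series $C\sum_{r\ge0}(-x)^rq^{-M\binom{r+1}2}$. We define $\fm(\sum_{r\ge0}c_r)$ by replacing each of these with $C\,m(x,q^M,*)$.
\end{definition}

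By (\ref{eq:msplit}), the result is independent of all choices up to $\sim$. By (\ref{eq:mfun}), it is unchanged up to $\sim$ if finitely many terms are dropped. Reading $\sum_{r<0}c_r$ as $\sum_{r\ge0}c_{-r-1}$, we also get from (\ref{eq:mfun}) that
\begin{equation}\label{eq:flip}
\fm\Big(\sum_{r<0}c_r\Big)\sim-\fm\Big(\sum_{r\ge0}c_r\Big),\qquad
\fm\Big(\sum_r\sg(r)c_r\Big)\sim2\,\fm\Big(\sum_{r\ge0}c_r\Big).
\end{equation}

The Appell--Lerch sum is itself a mean of the partial sums in (\ref{eq:heur}). Indeed, for $|q|<|xz|<1$,
\begin{equation}\label{eq:mmean}
m(x,q,z)=\frac1{j(z;q)}\sum_k(-z)^kq^{\binom k2}\sum_{r=0}^{k-1}(-x)^rq^{-\binom{r+1}2}.
\end{equation}
To see this, put $k=r+s+1$. The double sum becomes $\sum_{r,s}\sg(r,s)(-z)^{s+1}q^{\binom{s+1}2}(q^sxz)^r$, which converges absolutely, and the sum over $r$ is geometric.

The next lemma decides when $\fm$ produces a theta function.

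\begin{lemma}\label{lem:parity}
Let $\lambda>0$ and $T$ be rational. Let $\Xi$ be a periodic function on $\Z$, extended by zero to $\mathbb Q$. Suppose that its values are theta functions which are modular of weight $0$ on a congruence subgroup. Then
\[
\fm\Big(\sum_{t\ge1}\Xi(t)q^{-\lambda(t+T/2)^2}\Big)\sim0
\]
if and only if $\Xi(t)=\Xi(-T-t)$ for all $t$.
\end{lemma}

\begin{proof}
Call the left-hand side $F$. If $\Xi$ has the symmetry, the series over $t\ge1$ and over $t<0$ agree apart from finitely many terms. Then $F\sim-F$ by (\ref{eq:flip}), so $F\sim0$.

For the converse, write $\Xi=\sum_{i=1}^h f_i\xi_i$, where $f_1,\dots,f_h$ is a basis of the span of the values of $\Xi$ and each $\xi_i$ is periodic and complex-valued. Define the weight $3/2$ cusp forms
\[
g_i(\tau):=\sum_t\xi_i(t)(t+T/2)q^{\lambda(t+T/2)^2}.
\]
We must show that they vanish. We use Zwegers's theorem \cite[Theorems 1.11 and 1.16]{Z} in the following form. After adding finitely many powers of $q$, with constant coefficients, $\fm(\sum_{t\ge1}\xi_i(t)q^{-\lambda(t+T/2)^2})$ becomes a function $H_i$ such that
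\[
H_i(\tau)+C\int_{-\bar\tau}^{i\infty}\frac{g_i(w)\,dw}{\sqrt{-i(w+\tau)}}
\]
is modular of weight $1/2$ on a congruence subgroup. Here $C\ne0$ depends only on $\lambda$.

Each $j(x;q^M)$ with $x$ a monomial is a power of $q$ times a modular form. So if $F\sim0$, then
\begin{equation}\label{eq:rel}
\sum_{i\le h}f_iH_i=\sum_{l\le h'}f_l\,p_l,
\end{equation}
where $f_1,\dots,f_{h'}$ extends $f_1,\dots,f_h$ to a linearly independent list of weakly holomorphic modular forms, of weights $k_l\in\frac12\Z$, and each $p_l$ is a finite combination of rational powers of $q$. Let $\gamma\tau=\tau/(N\tau+1)$, with $N$ so divisible that all the multipliers involved are trivial at $\gamma$. Then
\[
(N\tau+1)^{-1/2}H_i(\gamma\tau)-H_i(\tau)=C\int_{1/N}^{i\infty}\frac{g_i(w)\,dw}{\sqrt{-i(w+\tau)}}=:r_i(\tau).
\]
The function $r_i$ is holomorphic near $0$. It is continuous and bounded on the closed upper half-plane, because $g_i$ is cuspidal. Comparing (\ref{eq:rel}) at $\gamma\tau$ and at $\tau$ gives
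\begin{equation}\label{eq:rel2}
\sum_{i\le h}f_ir_i=\sum_{l\le h'}f_l\cdot\big((N\tau+1)^{k_l-1/2}p_l(\gamma\tau)-p_l(\tau)\big).
\end{equation}

The $f_l$ remain independent over the functions holomorphic near $0$. Indeed, suppose that $\sum f_lb_l=0$ with such $b_l$, and write $f_l(-1/z)=z^{k_l}\sum_\nu a_l(\nu)e^{2\pi i\nu z}$. Each sum $\sum_la_l(\nu)z^{k_l}b_l(-1/z)$ is a convergent Laurent series in $z^{-1/2}$ with finite principal part. If one were nonzero, the one with least $\nu$ would dominate as $z\to i\infty$. So all of them vanish. The sequences $a_l$ are linearly independent, and hence every $b_l$ is zero.

Now (\ref{eq:rel2}) gives $r_i(\tau)=(N\tau+1)^{-1/2}p_i(\gamma\tau)-p_i(\tau)$. Let $\tau$ decrease to $-1/N$ along the real axis. Since $r_i$ and $p_i$ are bounded there, $p_i(y)\to0$ as $y\to-\infty$. But $p_i$ is periodic, so $p_i=0$ and $r_i=0$. Taking $\tau=-1/N+is$, we find
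\[
\int_0^\infty\frac{g_i(1/N+iy)}{\sqrt{y+s}}\,dy=0\qquad(s>0).
\]
As $(y+s)^{-1/2}=\pi^{-1/2}\int_0^\infty e^{-(y+s)w}w^{-1/2}\,dw$, two applications of the injectivity of the Laplace transform give $g_i=0$.
\end{proof}

\subsection{Hecke-type double sums}
The next result and its proof are adapted from the general expansion of Mortenson and Zwegers \cite{MZ}. We include the proof because we need a version with no genericity assumption.

Let $|q|<1$, let $0<\lambda<\mu$ and $u,v$ be rational, and let $\xi:\Z\to\mathbb C$ be periodic. Write $\bar r:=r+\frac12$, $\kappa:=\mu-\lambda$, $\lambda':=\lambda\mu/\kappa$, $v':=u-v$, and
\[
w_k:=(-1)^kq^{\mu(k+u)^2},\qquad c_r:=\xi(r)q^{-\lambda(\bar r+v)^2},\qquad d_s:=\sum_rw_{r+s+1}c_r .
\]
Completing the square gives $d_s=\Xi(s)q^{-\lambda'(\bar s+v')^2}$, where
\[
\Xi(s)=\sum_r(-1)^{r+s+1}\xi(r)q^{\kappa(\bar r+v+\mu(\bar s+v')/\kappa)^2}
\]
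is periodic in $s$ and has theta functions as values. Fix an even common period $n$ of $\xi$ and $\Xi$, and a positive multiple $n'$ of $n$ with $\kappa n'/\mu\in n\Z$. Put $M:=2\lambda nn'$ and
\begin{align*}
\vartheta_\lambda(y)&:=\sum_{i\in n\Z}q^{\lambda(i+y)^2}=q^{\lambda y^2}j\big(-q^{\lambda n(n+2y)};q^{2\lambda n^2}\big),\\
\fm_{\lambda,v}(c)&:=\sum_{r=0}^{n-1}c_r\,m\big(-q^{\lambda n(n-2\bar r-2v)},q^{2\lambda n^2},-q^{\lambda n(n+2v)}\big).
\end{align*}
Note that $\vartheta_\lambda(y)\neq0$ for real $y$, and that $\fm_{\lambda,v}(c)$ is a value of $\fm(\sum_{r\ge0}c_r)$.

\begin{proposition}\label{prop:hecke}
We have
\begin{equation}\label{eq:MZ}
\sum_kw_k\sum_{r=0}^{k-1}c_r=\Big(\sum_kw_k\Big)\fm_{\lambda,v}(c)+\fm_{\lambda',v'}(d)+\Theta,
\end{equation}
where $\Theta$ is the theta function
\begin{align}
\Theta:=\sum_{r=0}^{n'-1}\sum_{s=0}^{n-1}&(-1)^{r+s+1}\xi(r)q^{2\lambda\bar r\bar s}\,
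\frac{\vartheta_\mu(u+\bar s+\kappa\bar r/\mu)\,\vartheta_{\lambda'}(v'+\kappa\bar r/\mu)}{\vartheta_\lambda(v)\,\vartheta_{\lambda'}(v')}\label{eq:Theta}\\
&\cdot\frac{J_M^3\,j(q^{2\lambda(n\bar r+n'\bar s)};q^M)}{j(q^{2\lambda n\bar r};q^M)\,j(q^{2\lambda n'\bar s};q^M)}.\notag
\end{align}
Identity (\ref{eq:MZ}) also holds for complex $u,v$ with $\vartheta_\lambda(v)\vartheta_{\lambda'}(v')\ne0$.
\end{proposition}

\begin{proof}
Let $h(r,s):=w_{r+s+1}c_r$. The left-hand side is $\sum_{r,s}\sg(r,s)h(r,s)$, which converges absolutely because $\lambda<\mu$. For $i,l\in n\Z$ we have
\[
\sg(r,s)=\tfrac12\big(\sg(r)-\sg(r-i)\big)+\tfrac12\big(\sg(s)-\sg(s-l)\big)+\sg(r-i,s-l).
\]
So the left-hand side equals
\[
\Big(\sum_kw_k\Big)\sum_{r=0}^{i-1}c_r+\sum_{s=0}^{l-1}d_s+\sum_{r,s}\sg(r,s)h(r+i,s+l).
\]
Average this over $i,l\in n\Z$ with the weights $q^{\lambda(i+v)^2+\lambda'(l+v')^2}/(\vartheta_\lambda(v)\vartheta_{\lambda'}(v'))$. In the first term, split $r$ modulo $n$ and apply (\ref{eq:mmean}) in base $q^{2\lambda n^2}$. This is allowed since $xz=q^{2\lambda n(n-\bar r)}$ for $0\le r<n$, and it gives the first term of (\ref{eq:MZ}). The second term is treated in the same way.

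In the third term the total exponent of $q$ is
\begin{align*}
&\mu(\bar r+\bar s+i+l+u)^2-\lambda(\bar r+i+v)^2+\lambda(i+v)^2+\lambda'(l+v')^2\\
&\qquad=\mu\big(i+l+u+\bar s+\kappa\bar r/\mu\big)^2+\lambda'\big(l+v'+\kappa\bar r/\mu\big)^2+2\lambda\bar r\bar s .
\end{align*}
Where $\sg(r,s)\ne0$ we have $\bar r\bar s\ge(|\bar r|+|\bar s|)/4$, so the fourfold sum converges absolutely. Summing over $i+l$ and $l$ gives the two factors $\vartheta$ in the numerator of (\ref{eq:Theta}). These depend only on $r$ modulo $n'$ and $s$ modulo $n$. On each pair of classes we finish with Kronecker's identity, in base $q^M$:
\[
\sum_{r,s}\sg(r,s)q^{rs}x^ry^s=\frac{J_1^3\,j(xy;q)}{j(x;q)j(y;q)}\qquad(|q|<|x|,|y|<1).\qedhere
\]
\end{proof}

\section{Finite versions of mock theta functions and their duals}\label{sec:mock}

\subsection{The two limits}
Call $(\alpha_r)$ \emph{Gaussian of index} $\kappa\in\mathbb Q$ if it is a finite sum of sequences $\xi(r)q^{\kappa r^2+\nu r+\nu'}$, with $\xi:\Z\to\mathbb C$ periodic and $\nu,\nu'$ rational. Put
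\[
A(y):=\sum_r\alpha_ry^r,\qquad \epsilon(t):=\tfrac2{\sqrt3}\sin\tfrac{\pi t}3\in\{0,\pm1\}\quad(t\in\Z).
\]

\begin{theorem}\label{thm:main}
Let $(\alpha_r)$ be Gaussian of index $\kappa$ with $0<\kappa<3/2$, and let $c_r$ be as in Lemma \ref{lem:finite}. For every $q$ with $|q|\ne1$, the two sides of the finite identity (\ref{eq:finite}) tend to a limit $E$ as $N\to\infty$. For $|q|>1$,
\begin{equation}\label{eq:out}
E=\sum_r\sg(r)c_r .
\end{equation}
For $|q|<1$,
\begin{equation}\label{eq:in}
E\sim\fm\Big(\sum_r\sg(r)c_r\Big)+\fm\Big(\frac1{J_1}\sum_{t\ge1}\epsilon(t)q^{(t+1)(t+2)/6}A(q^t)\Big).
\end{equation}
An exact form of (\ref{eq:in}), with its theta function, is given by (\ref{eq:hecke}), (\ref{eq:MZ}) and (\ref{eq:Theta}).
\end{theorem}

The first term of (\ref{eq:in}) is what (\ref{eq:heur}) predicts from (\ref{eq:out}). We call the second the \emph{correction term}.

\begin{proof}
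The sequence $(c_r)$ is Gaussian of index $-\lambda$, where $\lambda=\frac32-\kappa$ lies between $0$ and $\frac32$. So both parts of Lemma \ref{lem:limits} apply, and we obtain (\ref{eq:out}) and (\ref{eq:hecke}).

The weight in (\ref{eq:hecke}) is $w_k^-+w_k^+$, where
\[
w_k^\pm=(-1)^kq^{k(3k\pm1)/2}=q^{-1/24}(-1)^kq^{\frac32(k\pm1/6)^2},\qquad\sum_kw_k^\pm=J_1 .
\]
Apply Proposition \ref{prop:hecke} with $\mu=\frac32$ to each of the two weights and each term of $c_r$. The first terms of (\ref{eq:MZ}) contribute $2\,\fm(\sum_{r\ge0}c_r)$, which is the first term of (\ref{eq:in}) by (\ref{eq:flip}). For the second terms we compute
\begin{align*}
\sum_rw^-_{r+s+1}c_r&=(-1)^sq^{(s+1)(3s+2)/2}A(q^{3s+1}),\\
\sum_rw^+_{r+s+1}c_r&=(-1)^sq^{(s+1)(3s+4)/2}A(q^{3s+2}).
\end{align*}
These are the terms $t=3s+1$ and $t=3s+2$ in (\ref{eq:in}).
\end{proof}

\subsection{An infinite family of dual pairs}
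Fix coprime integers $0<p<p'$ and an integer $a$ with $0<a<p'$. For integers $b,\rho$, and $L\ge0$ with $L\equiv a+b\pmod2$, put
\[
D_L(b,\rho):=\sum_j\bigg(q^{j(pp'j+p'\rho-pa)}\qb{L}{\frac{L+a-b}2-p'j}-q^{(pj+\rho)(p'j+a)}\qb{L}{\frac{L-a-b}2-p'j}\bigg).
\]
These are the configuration sums of Andrews, Baxter and Forrester \cite{ABF,FB}, except that we do not restrict $b$ and $\rho$. They were used as Bailey pairs in \cite{FQ}. They are finite forms of the Virasoro characters
\[
\ch_\sigma:=\frac1{q^{1/24}J_1}\sum_j\Big(q^{(2pp'j+p'\sigma-pa)^2/4pp'}-q^{(2pp'j+p'\sigma+pa)^2/4pp'}\Big).
\]
Each $\ch_\sigma$ is a theta function and is modular of weight $0$. As a function of $\sigma\in\Z$ it is odd with period $2p$. For $0<\sigma<p$ its leading term is $q^{(p'\sigma-pa)^2/4pp'-1/24}$. Replacing $\sigma$ by $p-\sigma$ has the same effect as replacing $a$ by $p'-a$. Comparing leading terms, we obtain
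\begin{align}
\ch_\sigma=0&\iff p\mid\sigma,\label{eq:ch1}\\
\ch_\sigma=\ch_{p-\sigma}&\iff 2a=p'\qquad(p\text{ odd},\ p\nmid\sigma).\label{eq:ch2}
\end{align}

For $a+b$ odd define the Eulerian form
\[
E(b,\rho):=\sum_{n\ge0}\frac{q^{n+1}D_{2n+1}(b,\rho)}{(q^{n+1})_{n+1}}.
\]
Put $r_\pm:=(b\pm a-1)/2$. Then $D_{2n+1}(b,\rho)$ is the sum $P_n$ in (\ref{eq:P}) for
\begin{equation}\label{eq:alpha}
\alpha_{p'j+r_-}=q^{j(pp'j+p'\rho-pa)},\qquad\alpha_{p'j+r_+}=-q^{(pj+\rho)(p'j+a)},
\end{equation}
with all other $\alpha_r$ zero. Let $c_r$ be as in Lemma \ref{lem:finite}, and set
\begin{gather*}
\ell:=3p'-2p,\qquad f:=\frac{3b-2\rho}{\ell},\qquad x_\pm:=(-1)^{p'+1}q^{\ell(p'-p'f\mp a)/2},\\
Q(t):=\frac{(t+1)(t+2)}6+tr_-+\frac1{24}-\frac{(p'(\rho+t)-pa)^2}{4pp'}.
\end{gather*}

\begin{theorem}\label{thm:family}
The sum of the first $N$ terms of $E(b,\rho)$ is $\cR_N[c_r]$. For $|q|>1$,
\[
E(b,\rho)=\sum_\pm c_{r_\pm}\sum_j\sg(p'j+r_\pm)(-x_\pm)^jq^{-p'\ell\binom{j+1}2}.
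\]
For $|q|<1$,
\begin{equation}\label{eq:famin}
E(b,\rho)\sim2\sum_\pm c_{r_\pm}m(x_\pm,q^{p'\ell},*)+\fm\Big(\sum_{t\ge1}\epsilon(t)\,\ch_{\rho+t}\,q^{Q(t)}\Big).
\end{equation}
\end{theorem}

\begin{proof}
The sequence (\ref{eq:alpha}) is Gaussian of index $p/p'$. Expanding the exponents shows that
\[
c_{p'j+r_\pm}=c_{r_\pm}(-x_\pm)^jq^{-p'\ell\binom{j+1}2},\qquad
q^{(t+1)(t+2)/6}A(q^t)=J_1\,\ch_{\rho+t}\,q^{Q(t)}.
\]
Now apply Lemma \ref{lem:finite}, Theorem \ref{thm:main} and (\ref{eq:flip}).
\end{proof}

\begin{theorem}\label{thm:iff}
Let $\delta:=2$ if $2a=p'$, and $\delta:=1$ otherwise. The prediction of the heuristic,
\[
E(b,\rho)\sim2\sum_\pm c_{r_\pm}m(x_\pm,q^{p'\ell},*),
\]
is true if and only if one of the following holds:
\begin{itemize}
\item[(i)] $p=1$;
\item[(ii)] $\delta f\in\Z$;
\item[(iii)] $p=3$, $p'\equiv1\pmod3$ and $3\delta f\in\Z$.
\end{itemize}
\end{theorem}

\begin{proof}
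Up to a constant, $Q(t)$ equals $-\frac{\ell}{12p}(t+T/2)^2$, where
\begin{equation}\label{eq:T}
T:=\frac{6(p'\rho-pb)}\ell=3b-3p'f=2\rho-2pf .
\end{equation}
Put $\Xi(t):=\epsilon(t)\ch_{\rho+t}$. By Lemma \ref{lem:parity}, the prediction is true exactly when
\begin{equation}\label{eq:sym}
\Xi(t)=\Xi(-T-t)\quad\text{for all }t.
\end{equation}
If $p=1$, then $\Xi=0$ by (\ref{eq:ch1}). Let $p\ge2$. Then $\Xi(1)$ or $\Xi(2)$ is nonzero, so (\ref{eq:sym}) forces $T\in\Z$. Conditions (ii) and (iii) also force this, so we may assume it. By (\ref{eq:T}) the denominator $d$ of $f$ divides both $2p$ and $3p'$, and hence divides $6$. Since $\epsilon$ and $\ch$ are odd,
\[
\Xi(-T-t)=\epsilon(t+T)\,\ch_{\rho+t-2pf}.
\]

Suppose that $d=1$. Then $6\mid T$ by (\ref{eq:T}), and $2p\mid 2pf$. So (\ref{eq:sym}) holds.

Suppose that $d=2$. Then $p'$ is even, $p$ is odd, $T\equiv3\pmod6$ and $2pf\equiv p\pmod{2p}$. Hence $\Xi(-T-t)=\epsilon(t)\ch_{p-\rho-t}$. By (\ref{eq:ch2}), condition (\ref{eq:sym}) is equivalent to $2a=p'$.

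Suppose finally that $d=3$ or $6$. Then $3\mid p$, $3\nmid p'$ and $3\nmid T$. As $\Xi$ vanishes on $3\Z$, condition (\ref{eq:sym}) requires it to vanish on $-T+3\Z$. By (\ref{eq:ch1}) this means that $p=3$ and $\rho\equiv T\pmod3$. When $p=3$, (\ref{eq:T}) gives $(p'-2)T=2(p'\rho-3b)$. So $\rho\equiv T$ if $p'\equiv1$, while $\rho\equiv0\not\equiv T$ if $p'\equiv2\pmod3$. It remains to treat $p=3$ and $p'\equiv1\pmod3$. Then $\Xi$ has period $6$ and is supported on the class $t\equiv\rho\pmod3$, which is preserved by $t\mapsto-T-t$. If $d=3$, then $T$ is even and (\ref{eq:sym}) holds. If $d=6$, then $T$ is odd, so $\Xi(-T-t)=\Xi(t+3)=\epsilon(t)\ch_{3-\rho-t}$. Again (\ref{eq:sym}) is equivalent to $2a=p'$.
\end{proof}

\begin{remark}
The heuristic is right for all $(a,b,\rho)$ precisely when $p=1$ or $(p,p')=(3,4)$. Indeed, for $p\ge2$ the choice $(a,b,\rho)=(2,1,1)$ has $f=1/\ell$ with $\ell>3$, which leaves only $(3,4)$; and for $(3,4)$ condition (iii) always holds. Schur's polynomial $\sum_jq^{j^2}\qb{L-j}{j}$, for odd $L$, is the case $(p,p')=(2,5)$, $(a,b,\rho)=(2,3,1)$. There $f=7/11$ and the heuristic fails. The coefficients $\ch_\sigma$ in the correction term come from a Rogers--Ramanujan product.
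\end{remark}

\subsection{Orders five, seven and ten}
Put $\langle k\rangle_\ell:=\leg{12}{k}q^{-k^2/24\ell}$, with the Kronecker symbol. The left-hand sides below are the partial sums of the fifth order functions $\chi_0$, $\chi_0-1$ and $q\chi_1$:
\begin{align}
\sum_{n=0}^{N-1}\frac{q^n}{(q^{n+1})_n}&=-q^{1/120}\,\cR_N\big[\langle10r+11\rangle_5\big],\label{eq:5a}\\
\sum_{n=0}^{N-1}\frac{q^{2n+1}}{(q^{n+1})_{n+1}}&=-q^{1/120}\,\cR_N\big[\langle10r+1\rangle_5\big],\label{eq:5b}\\
\sum_{n=0}^{N-1}\frac{q^{n+1}}{(q^{n+1})_{n+1}}&=q^{49/120}\,\cR_N\big[\langle10r+7\rangle_5\big].\label{eq:5c}
\end{align}
For the seventh order functions $\mathcal F_0$, $\mathcal F_1$ and $q\mathcal F_2$ the finite versions are
\begin{align}
\sum_{n=0}^{N-1}\frac{q^{n^2}}{(q^{n+1})_n}&=-q^{1/168}\,\cR_N\big[\langle14r+13\rangle_7\big],\label{eq:7a}\\
\sum_{n=0}^{N-1}\frac{q^{(n+1)^2}}{(q^{n+1})_{n+1}}&=q^{25/168}\,\cR_N\big[\langle14r+5\rangle_7\big],\label{eq:7b}\\
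\sum_{n=0}^{N-1}\frac{q^{n^2+n+1}}{(q^{n+1})_{n+1}}&=-q^{121/168}\,\cR_N\big[\langle14r+11\rangle_7\big].\label{eq:7c}
\end{align}
Let $\cR_N^{(2)}$ denote (\ref{eq:R}) with $q^2$ in place of $q$ in the weights. For the tenth order functions $q\phi$, $\psi$, $X$ and $\chi$ the finite versions are
\begin{align}
\sum_{n=0}^{N-1}\frac{q^{\binom{n+1}2+1}}{(q;q^2)_{n+1}}&=-\cR_N\big[\cos(\tfrac{\pi r}2)\,q^{-r(5r+8)/4}\big],\label{eq:10a}\\
\sum_{n=0}^{N-1}\frac{q^{\binom{n+2}2}}{(q;q^2)_{n+1}}&=-\cR_N\big[\cos(\tfrac{\pi r}2)\,q^{-r(5r+4)/4}\big],\label{eq:10b}\\
\sum_{n=0}^{N-1}\frac{(-1)^nq^{n^2}}{(-q)_{2n}}&=\cR_N^{(2)}\big[q^{-r(5r+1)/2}\big],\label{eq:10c}\\
\sum_{n=0}^{N-1}\frac{(-1)^nq^{(n+1)^2}}{(-q)_{2n+1}}&=\cR_N^{(2)}\big[q^{-r(5r+3)/2}\big].\label{eq:10d}
\end{align}

\begin{theorem}\label{thm:classical}
Identities (\ref{eq:5a})--(\ref{eq:10d}) hold for every $N\ge0$.
\end{theorem}

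\begin{proof}
The evaluations of $D_L$ that we need are equivalent to Bailey pairs in \cite{S,W}. We derive them directly. The two $q$-Pascal rules give
\begin{align}
D_L(b,\rho)&=D_{L-1}(b+1,\rho)+q^{(L+a-b)/2}D_{L-1}(b-1,\rho-1)\label{eq:pascal}\\
&=D_{L-1}(b-1,\rho)+q^{(L-a+b)/2}D_{L-1}(b+1,\rho+1).\notag
\end{align}
For $0<b<p'$, the value $D_0(b,\rho)$ is $1$ if $b=a$ and $0$ otherwise. Replacing $j$ by $-j$, or by $-j-1$, in the second half of $D_L$ shows that $D_L(0,0)=D_L(p',p)=0$. Hence, for $L\ge1$,
\begin{equation}\label{eq:edge}
\begin{aligned}
D_L(1,1)&=D_{L-1}(2,1),\\
D_L(1,0)&=q^{(L-a+1)/2}D_{L-1}(2,1),\\
D_L(p'-1,p-1)&=D_{L-1}(p'-2,p-1),\\
D_L(p'-1,p)&=q^{(L+a-p'+1)/2}D_{L-1}(p'-2,p-1).
\end{aligned}
\end{equation}
The substitution $j\to-j$ and the identity $(q^k-q^{L-k})\qb Lk=(1-q^L)\big(\qb{L-1}k-\qb{L-1}{k-1}\big)$ give
\begin{equation}\label{eq:zero}
q^{(L+a)/2}D_L(0,-1)=-(1-q^L)D_{L-1}(1,0).
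\end{equation}
The closed forms below follow from (\ref{eq:pascal}) and (\ref{eq:edge}) by induction on $n$. In each case we then apply Lemma \ref{lem:finite} to (\ref{eq:alpha}), using (\ref{eq:zero}) when $(b,\rho)=(0,-1)$.

For $(p,p')=(2,3)$ and $a=1$,
\[
D_{2n}(1,1)=D_{2n+1}(2,1)=1,\qquad D_{2n}(1,0)=D_{2n+1}(2,2)=q^n .
\]
The choices $(b,\rho)=(0,-1),(2,2),(2,1)$ give (\ref{eq:5a})--(\ref{eq:5c}).

For $(p,p')=(1,3)$ and $a=1$,
\[
D_{2n}(1,0)=D_{2n+1}(2,0)=q^{n^2},\qquad D_{2n+1}(2,1)=q^{n^2+n}.
\]
The choices $(b,\rho)=(0,-1),(2,1),(2,0)$ give (\ref{eq:7a})--(\ref{eq:7c}).

For $(p,p')=(1,4)$ and $a=2$,
\begin{gather*}
D_{2n}(2,0)=D_{2n}(2,1)=D_{2n+1}(1,1)=q^{\binom n2}(-q)_n,\\
D_{2n+1}(1,0)=D_{2n+1}(3,1)=q^{\binom{n+1}2}(-q)_n .
\end{gather*}
Since $\cR_N[c_r]=-\cR_N[c_{-r-1}]$, the choices $(b,\rho)=(1,1),(1,0)$ give (\ref{eq:10a}) and (\ref{eq:10b}).

Keep $(p,p')=(1,4)$, and let $\widetilde D_L(b,\rho)$ be the value of $D_L(b,\rho)$ for $a=1$ plus $q^{1/2-\rho}$ times its value for $a=3$. Then $\widetilde D_L$ satisfies (\ref{eq:pascal})--(\ref{eq:zero}) with $a=1$. With $W_n:=q^{n^2/2}(-q^{1/2})_n$ we find
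\begin{equation}\label{eq:W}
\begin{aligned}
\widetilde D_{2n}(1,0)&=q^{1/2}\widetilde D_{2n}(3,1)=W_n,\\
\widetilde D_{2n+1}(2,0)&=q^{1/2}\widetilde D_{2n+1}(2,1)=(1+q^{n+1/2})W_n .
\end{aligned}
\end{equation}
Now replace $q^{1/2}$ by $-q$. The base becomes $q^2$, and the corresponding combination of the sequences (\ref{eq:alpha}) becomes
\begin{equation}\label{eq:alphatilde}
\alpha_r=(-1)^sq^{\binom s2+2\rho s},\qquad s=r+1-b/2 .
\end{equation}
The choice $(b,\rho)=(0,-1)$, followed by $r\to-r-1$, gives (\ref{eq:10c}). The choice $(2,1)$ gives (\ref{eq:10d}).
\end{proof}

\begin{corollary}\label{cor:classical}
For $|q|>1$, the limits of (\ref{eq:5a})--(\ref{eq:10d}) are the ten duals in \cite[Theorems 3.1--3.3]{M}, written in the variable $\tq$. For $|q|<1$, the limits give
\begin{align*}
\chi_0(q)&\sim-3m(q^7,q^{15},*)-3q^{-1}m(q^2,q^{15},*),\\
\chi_1(q)&\sim-3q^{-1}m(q^4,q^{15},*)-3q^{-2}m(q,q^{15},*),\\
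\mathcal F_0(q)&\sim2m(q^{10},q^{21},*)-2q^{-1}m(q^4,q^{21},*),\\
\mathcal F_1(q)&\sim-2m(q^8,q^{21},*)-2q^{-2}m(q,q^{21},*),\\
\mathcal F_2(q)&\sim-2q^{-1}m(q^5,q^{21},*)-2q^{-2}m(q^2,q^{21},*),\\
\phi(q)&\sim-2q^{-1}m(q,q^{10},*),\qquad\psi(q)\sim-2m(q^3,q^{10},*),\\
X(q)&\sim2m(-q^2,q^5,*),\qquad\chi(q)\sim2m(-q,q^5,*).
\end{align*}
\end{corollary}

\begin{proof}
For $|q|>1$, replace $\cR_N[c_r]$ by $\sum_r\sg(r)c_r$ and split into residue classes.

Let $|q|<1$. In orders seven and ten we have $p=1$, so $A$ vanishes at every integer power of the base. Thus there is no correction term, and the limit is $\sim2\,\fm(\sum_{r\ge0}c_r)$.

In order five, Euler's pentagonal number theorem gives $\ch_\sigma=\sin(\pi\sigma/2)$. So only those $t$ with $\rho+t$ odd contribute to (\ref{eq:famin}). Write $t=2r+4$, $2r-1$ and $2r+2$ in the cases $(b,\rho)=(0,-1)$, $(2,2)$ and $(2,1)$ respectively. Substitution gives $\epsilon(t)\ch_{\rho+t}q^{Q(t)}=c_r$ in each case. The correction term is therefore $\sim\fm(\sum_{r\ge0}c_r)$, and the limit is $\sim3\,\fm(\sum_{r\ge0}c_r)$.

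The stated forms follow from (\ref{eq:mfun}).
\end{proof}

\begin{remark}
The function $\chi_1$ has a second Eulerian form, whose dual was stated without proof in \cite{M}. It follows from the termwise relation
\[
\frac{q^{2n+1}(1+q^n)}{(q^{n+1})_{n+1}}=\frac{q^{2n+1}}{(q^{n+1})_{n+1}}-\frac{q^n}{(q^{n+1})_n}+\frac{q^n}{(q^{n+1})_{n+1}}.
\]
For $|q|>1$ the limit of (\ref{eq:5b}) minus that of (\ref{eq:5a}) is $-2$. Hence, as stated there,
\[
1+\sum_{n\ge0}\frac{q^{2n+1}(1+q^n)}{(q^{n+1})_{n+1}}=-1+q^{-71/120}\sum_r\sg(r)\langle10r+7\rangle_5\qquad(|q|>1).
\]
\end{remark}

\section{Finite versions of mixed partial theta identities}\label{sec:mixed}

In this section $x$ is generic, and monomials may contain rational powers of $x$. We take the weights from the finite Jacobi triple product:
\[
\cC_N[c_r]:=\frac1{(x,q/x)_N}\sum_{k=-N}^N(-x)^{-k}q^{\binom{k+1}2}\qb{2N}{N-k}\sum_{r=0}^{k-1}c_r .
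\]
We write $\cC_N^{(2)}$ when the weights are in base $q^2$. These weights tend to the terms of a theta series on both sides of the unit circle, which is why a mixed term appears for $|q|>1$.

\begin{theorem}\label{thm:mixed}
For any $(\alpha_r)$, let $P_n$ be as in (\ref{eq:P}), and put
\[
P_n':=\sum_r\qb{2n}{n-r-1}q^r\alpha_r,\qquad c_r:=(-x)^{r+1}q^{-\binom{r+1}2}\alpha_r .
\]
Then
\begin{equation}\label{eq:finite2}
\sum_{n=0}^{N-1}\frac{q^{n+1}\big(P_n+(x-q^{n+1})P'_n\big)}{(x,q/x)_{n+1}}=\cC_N[c_r].
\end{equation}
Suppose that $(\alpha_r)$ is Gaussian of index $\kappa$ with $0\le\kappa<1/2$, and put $A^*(y):=\sum_rq^{-r^2}\alpha_ry^r$. For $|q|>1$ the limit of (\ref{eq:finite2}) is
\begin{equation}\label{eq:out2}
\sum_{r\ge0}c_r-\frac1{j(1/x;\tq)}\sum_{t\ge0}(-x)^{t+1}\tq^{\binom{t+1}2}A^*(q^t).
\end{equation}
For $|q|<1$ and $\kappa>0$ the limit is, up to a theta function given by Proposition \ref{prop:hecke},
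\begin{equation}\label{eq:in2}
\fm\Big(\sum_{r\ge0}c_r\Big)+\fm\Big(\frac1{j(x;q)}\sum_{t\ge1}(-x)^{1-t}q^{\binom{t+1}2}A(q^t)\Big).
\end{equation}
\end{theorem}

\begin{proof}
Put $w_k:=(-x)^{-k}q^{\binom{k+1}2}$, $S_k:=\sum_{r=0}^{k-1}c_r$ and $Y_L:=\sum_k\qb{L}{\lfloor L/2\rfloor-k}w_kS_k$. Then $w_kc_k=-x\alpha_k$ and $w_{k+1}=-q^{k+1}w_k/x$. Insert $S_{k+1}=S_k+c_k$ and the rules
\begin{align*}
\qb{2n+1}{n-k}&=\qb{2n}{n-k}+q^{n+1+k}\qb{2n}{n-k-1},\\
\qb{2n+2}{n+1-k}&=\qb{2n+1}{n-k}+q^{n+1-k}\qb{2n+1}{n+1-k}.
\end{align*}
We obtain
\[
Y_{2n+1}=(1-xq^n)Y_{2n}+xq^{n+1}P'_n,\qquad Y_{2n+2}=(1-q^{n+1}/x)Y_{2n+1}+q^{n+1}P_n .
\]
Since $Y_0=0$ and $\cC_N[c_r]=Y_{2N}/(x,q/x)_N$, this proves (\ref{eq:finite2}).

Let $|q|>1$. We have $(x,q/x)_N=q^{N^2}(1/x;\tq)_N(x\tq;\tq)_N$, and $\qb{2N}{N-k}$ is $q^{N^2-k^2}$ times the same binomial in base $\tq$. The $S_k$ are bounded, so
\[
\cC_N[c_r]\to\frac1{j(1/x;\tq)}\sum_k(-x)^{-k}\tq^{\binom k2}\Big(\sum_{r\ge0}c_r-\sum_{r\ge k}c_r\Big).
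\]
Putting $k=r-t$ in the second part gives (\ref{eq:out2}).

Let $|q|<1$ and $\kappa>0$. By dominated convergence the limit is $\sum_kw_kS_k/j(x;q)$. Write $x$ as a complex power of $q$ and apply Proposition \ref{prop:hecke} with $\mu=\frac12$ and $\lambda=\frac12-\kappa$, cancelling the common factor $q^{\mu u^2-\lambda v^2}$. Here $\sum_kw_k=j(x;q)$ and $\sum_rw_{r+t}c_r=(-x)^{1-t}q^{\binom{t+1}2}A(q^t)$, which gives (\ref{eq:in2}).
\end{proof}

For the sequences (\ref{eq:alpha}) we have $P_n=D_{2n+1}(b,\rho)$ and $P'_n=q^{r_-}D_{2n}(b+1,\rho+1)$. When $p=1$ the second term of (\ref{eq:in2}) vanishes. So every $p'\ge3$ gives dual pairs with a free parameter $x$ for which the heuristic is right. Four of Ramanujan's entries come from $p'=3$ and $p'=4$. The entry numbers below are those of \cite{AB}, and each entry is recovered up to a change of variables and an elementary factor.

\subsection{Entries 6.3.2 and 6.3.4}
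Take $(p,p')=(1,3)$ and $a=1$. For $(b,\rho)=(0,0)$ we have $P_n=0$ and $P_n'=q^{n^2-n-1}$. For $(b,\rho)=(2,0)$ we have $P_n=q^{n^2}$ and $P_n'=0$. Thus
\begin{align}
\sum_{n=0}^{N-1}\frac{xq^{n^2}}{(x)_{n+1}(q/x)_n}&=\cC_N\Big[\leg{r-1}3(-x)^{r+1}q^{-r(r+1)/6}\Big],\label{eq:632}\\
\sum_{n=0}^{N-1}\frac{q^{n^2+n+1}}{(x,q/x)_{n+1}}&=\cC_N\Big[\leg{r+1}3(-x)^{r+1}q^{-r(r+5)/6}\Big].\label{eq:634}
\end{align}
For $|q|<1$, the limit of (\ref{eq:634}) gives the expansion of the universal mock theta function,
\[
g(x,q)\sim-x^{-1}m(q^2x^{-3},q^3,*)-x^{-2}m(qx^{-3},q^3,*).
\]
For $|q|>1$, $A^*(q^t)$ vanishes when $t$ is odd. By the pentagonal number theorem, $A^*(q^{2s})/(\tq;\tq)_\infty$ equals $(-1)^{s+1}q^{s(3s+1)/2}$ for (\ref{eq:632}) and $(-1)^sq^{s(3s-1)/2}$ for (\ref{eq:634}). Then (\ref{eq:out2}) gives the two entries. For instance, the limit of (\ref{eq:634}) reads
\begin{align*}
\sum_{n\ge0}\frac{\tq^n}{(1/x;\tq)_{n+1}(x\tq;\tq)_{n+1}}&=\sum_{r\ge0}\leg{r+1}3(-x)^{r+1}\tq^{r(r+5)/6}\\
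&\quad+\frac{(\tq;\tq)_\infty}{j(1/x;\tq)}\sum_{s\ge0}(-1)^sx^{2s+1}\tq^{s(s+3)/2}.
\end{align*}

\subsection{Entries 6.3.9 and 6.3.6}
Take (\ref{eq:alphatilde}) in base $q^2$, with $(b,\rho)=(0,0)$ and $(2,0)$. By (\ref{eq:edge}) and (\ref{eq:W}),
\begin{align}
\sum_{n=0}^{N-1}\frac{(-1)^nxq^{n^2}(q;q^2)_n}{(x;q^2)_{n+1}(q^2/x;q^2)_n}&=\cC_N^{(2)}\big[x^{r+1}q^{-\binom{r+1}2}\big],\label{eq:639}\\
\sum_{n=0}^{N-1}\frac{(-1)^n(x-q)q^{(n+1)^2}(q;q^2)_n}{(x;q^2)_{n+1}(q^2/x;q^2)_{n+1}}&=\cC_N^{(2)}\big[x^{r+1}q^{-r(r+3)/2}\big].\notag
\end{align}
For $|q|<1$ the limits are $\sim xm(-x,q,*)$ and $\sim xm(-x/q,q,*)$. For $|q|>1$ the two entries follow from (\ref{eq:out2}) in base $q^2$, where $A^*(y)$ is $-j(y\tq;\tq^3)$ and $-j(y\tq^2;\tq^3)$ for the sequences displayed.

\subsection{Entries 6.3.7 and 6.3.11}
These have $\kappa=0$. Take $\alpha_r=q^{-r}$ in base $q^2$, and $\alpha_r=(-1)^{r+1}$ in base $q$. The classical Gaussian sums $\sum_k\qb Lkq^{k/2}=(-q^{1/2};q^{1/2})_L$ and $\sum_k\qb{2n}k(-q)^k=(q;q^2)_n$ give
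\begin{align}
\sum_{n=0}^{N-1}\frac{(x+q)q^{n+1}(-q)_{2n}}{(x;q^2)_{n+1}(q^2/x;q^2)_{n+1}}&=\cC_N^{(2)}\big[(-x)^{r+1}q^{-r(r+2)}\big],\label{eq:637}\\
\sum_{n=0}^{N-1}\frac{(-1)^nx(q;q^2)_n}{(x)_{n+1}(q/x)_n}&=\cC_N\big[x^{r+1}q^{-\binom{r+1}2}\big].\label{eq:6311}
\end{align}
For $|q|>1$ the two entries follow from (\ref{eq:out2}), with $A^*(y)=j(-y\tq^3;\tq^4)$ and $A^*(y)=-j(y\tq;\tq^2)$. For $|q|<1$, the limit of (\ref{eq:637}) is exactly $-xm(x/q,q^2,q^2/x)$ by (\ref{eq:mmean}), while the series in (\ref{eq:6311}) diverges.

Identities (\ref{eq:639}) and (\ref{eq:6311}) average the same sequence with different weights. This is why Entries 6.3.9 and 6.3.11 have the same partial theta function and different mixed terms.

\section{Concluding remarks}

The theta remainder (\ref{eq:Theta}) is explicit, but it is a sum of many quotients. The identities of Hickerson and Choi have the same Appell--Lerch part as Corollary \ref{cor:classical} and a much shorter remainder. Passing from one remainder to the other is an identity among theta functions alone. It follows by comparison with their results, and we have not given an independent proof of it.

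We have also not treated the duals of second type in \cite{M}, which come from the terms with $n<0$. It would be interesting to obtain them from a version of (\ref{eq:finite2}) with negative $N$.

\end{document}
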